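\documentclass[a4paper]{amsart}

\title[A direct proof of limiting estimates]{A direct proof of the limiting fractional and Lorentz estimates for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Norm}[1]{\Vert #1 \Vert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Div}{div}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Van Schaftingen's Besov, Lizorkin--Triebel and Lorentz estimates for differential forms with $L^1$ data. It rests on one integration by parts and a telescoping sum, and it covers the endpoint $q=1$ at no extra cost.
\end{abstract}

\maketitle

\section{Introduction}

Let $n \ge 2$ and $0 \le \ell \le n$. For $1<p<\infty$, the differential $du$ and the codifferential $\delta u$ of a form $u \in C^\infty_c(\R^n; \bigwedge^\ell \R^n)$ control all its first derivatives in $L^p$. This is no longer true for $p=1$, but J. Bourgain and H. Brezis \cite{BB2004,BB2007} and L. Lanzani and E. Stein \cite{LS} found that the corresponding Sobolev inequality
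\[
 \Norm{u}_{L^{n/(n-1)}} \le C(\Norm{du}_{L^1} + \Norm{\delta u}_{L^1})
\]
survives, provided that $\delta u=0$ when $\ell=1$ and that $du=0$ when $\ell=n-1$. We call a smooth compactly supported form \emph{admissible} when it meets these two requirements.

After a first result in Besov spaces by I. Mitrea and M. Mitrea \cite{MM}, J.~Van Schaftingen \cite{VS2010} proved the three theorems below, with $q>1$ in Theorems~\ref{thmBesov} and~\ref{thmLorentz}. The purpose of this note is to give a simpler proof of them.

\medskip

We begin with the homogeneous Besov spaces.

\begin{theorem}
\label{thmBesov}
Let $0<s<1$ and $p>1$ be related by
\begin{equation}
\label{condition}
 \frac{1}{p}-\frac{s}{n}=1-\frac{1}{n},
\end{equation}
and let $q \ge 1$. There is a constant $C$ such that all admissible forms $u$ satisfy
\[
 \Norm{u}_{\dot{B}^{s}_{p, q}} \le C (\Norm{du}_{L^1}+\Norm{\delta u}_{L^1}).
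\]
\end{theorem}

In the Lizorkin--Triebel scale, every positive $q$ is allowed.

\begin{theorem}
\label{thmLT}
Let $0<s<1$ and $p>1$ be related by \eqref{condition}, and let $q>0$. There is a constant $C$ such that all admissible forms $u$ satisfy
\[
 \Norm{u}_{\dot{F}^s_{p,q}} \le C (\Norm{du}_{L^1}+\Norm{\delta u}_{L^1}).
\]
\end{theorem}

The last statement concerns Lorentz spaces.

\begin{theorem}
\label{thmLorentz}
Let $q \ge 1$. There is a constant $C$ such that all admissible forms $u$ satisfy
\[
 \Norm{u}_{L^{\frac{n}{n-1},q}} \le C (\Norm{du}_{L^1}+\Norm{\delta u}_{L^1}).
\]
\end{theorem}

The proof in \cite{VS2010} tests a divergence-free field against a H\"older continuous function on each hyperplane. It then calls on the theory of Lizorkin--Triebel spaces (embedding into H\"older spaces, Fubini property, duality, elliptic estimates), on embeddings between Besov spaces and on O'Neil's inequality.

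The case $q=1$ of Theorems~\ref{thmBesov} and~\ref{thmLorentz} was the subject of the two open problems of \cite{VS2010}, and has since been settled in two ways. F. Hernandez and D. Spector \cite{HS}, and the same authors with B. Rai\c{t}\u{a} \cite{HRS}, start from Smirnov's decomposition of a divergence-free measure into curves and perform a surgery on these curves. D.~Stolyarov \cite{St2022,St2026} treats much more general constraints by combining a monotonicity formula for the heat flow, a compactness argument and a combinatorial analysis of trees of cubes.

The argument below uses none of these tools. We show that a divergence-free field can concentrate on a small cube only to the extent that it loses $L^1$ norm when it is smoothed. The total loss over all scales is at most the $L^1$ norm of the field, and the three theorems then follow from the definitions of the norms.

\section{The main tool}

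Let $P_t(x)=\gamma_n t\,(t^2+\abs{x}^2)^{-(n+1)/2}$ be the Poisson kernel, normalized to have integral $1$. Its Fourier transform is $e^{-t\abs{\xi}}$, so that $P_t \ast P_\tau=P_{t+\tau}$, and differentiation gives $\abs{\nabla P_1} \le \frac{n+1}{2} P_1$.

Fix $1<p<\infty$. For $j \in \Z$, let $\mathcal{Q}_j$ be the grid of dyadic cubes of side $2^{-j}$. We measure the concentration of an integrable function $g$ at this scale by the norm
\[
 [g]_j=\Bigl(\sum_{Q \in \mathcal{Q}_j} \Norm{g}_{L^1(Q)}^p\Bigr)^{1/p},
\]
which satisfies $[g]_j \le \Norm{g}_{L^1}$. Everything will be deduced from the following estimate.

\begin{proposition}
\label{propMain}
There are $\lambda>0$ and $C>0$, depending only on $n$ and $p$, such that every $f \in C^\infty_c(\R^n;\R^n)$ with $\Div f=0$ satisfies
\[
 \sum_{j \in \Z}\, [P_{\lambda 2^{-j}} \ast f]_j \le C \Norm{f}_{L^1}.
\]
\end{proposition}

Two ideas in the proof come from the martingale model of R. Ayoush, D. Stolyarov and M. Wojciechowski \cite{ASW} and from its Euclidean counterpart \cite{St2022}: the losses of $L^1$ norm telescope, and a small loss forces the field to have an almost constant direction, which prevents concentration. The integration by parts is a variant of the one in \cite{VS2004}. What appears to be new is the next lemma. It is explicit and holds on every cube, whether the loss is small or not, so that the cubes need not be sorted into types or arranged in trees.

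\begin{lemma}
\label{lemCube}
Let $g \in (C^1 \cap L^1)(\R^n;\R^n)$ with $\Div g=0$, and set
\[
 D=P_1 \ast \abs{g}-\abs{P_1 \ast g} \ge 0.
\]
If $Q$ is a cube of side $1$ and $R \subseteq Q$ is a cube of side $\varepsilon \le 1$, then
\[
 \int_R \abs{g} \le A \int_Q \bigl(\varepsilon \abs{P_1 \ast g}+D\bigr),
\]
where $A$ depends only on $n$.
\end{lemma}

\begin{proof}
Fix $x \in Q$ and put $w(y)=P_1(x-y)$. Choose a unit vector $e$ such that $e \cdot (P_1 \ast g)(x)=\abs{(P_1 \ast g)(x)}$. Then
\[
 D(x)=\int_{\R^n} w\,(\abs{g}-e \cdot g),
\]
and the integrand is nonnegative. The cube $R$ lies in a slab
\[
 S=\{y : a \le e \cdot y \le a+\varepsilon\sqrt{n}\}.
\]
The function $\theta(y)=\min\{(e \cdot y-a)_+,\varepsilon\sqrt{n}\}$ has gradient $\mathbf{1}_S\, e$ almost everywhere. Since $\theta w$ is bounded and Lipschitz and $g$ is integrable and divergence-free, we have $\int_{\R^n} g \cdot \nabla(\theta w)=0$. Hence
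\[
 \int_R w \abs{g} \le D(x)+\int_S w\, e \cdot g
 = D(x)-\int_{\R^n} \theta\, g \cdot \nabla w
 \le D(x)+C\varepsilon\, (P_1 \ast \abs{g})(x),
\]
with $C=\sqrt{n}\,(n+1)/2$. On $Q$, the weight $w$ is bounded below by a positive constant that depends only on $n$. It remains to write $P_1 \ast \abs{g}=\abs{P_1 \ast g}+D$ and to integrate over $x \in Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propMain}]
Choose an integer $N \ge 1$ such that $\varepsilon=2^{-N}$ satisfies $A\varepsilon^{1-1/p} \le \frac12$. Let $g$ and $D$ be as in Lemma~\ref{lemCube}, and put $W=\abs{P_1 \ast g}+2^N D$. For $Q \in \mathcal{Q}_0$, we apply the lemma to the cubes $R \in \mathcal{Q}_N$ contained in $Q$, and also to $Q$ itself:
\[
 \sum_{R} \Norm{g}_{L^1(R)}^p
 \le \Norm{g}_{L^1(Q)} \max_{R} \Norm{g}_{L^1(R)}^{p-1}
 \le A^p \varepsilon^{p-1} \Norm{W}_{L^1(Q)}^p.
\]
Summing over $Q$ gives $2[g]_N \le [W]_0$. Since $[D]_0 \le \Norm{D}_{L^1}=\Norm{g}_{L^1}-\Norm{P_1 \ast g}_{L^1}$, it follows that
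\begin{equation}
\label{oneStep}
 2[g]_N \le [P_1 \ast g]_0+2^N \bigl(\Norm{g}_{L^1}-\Norm{P_1 \ast g}_{L^1}\bigr).
\end{equation}

Now let $\lambda=1/(1-2^{-N})$ and $f_j=P_{\lambda 2^{-j}} \ast f$. These fields are smooth, integrable and divergence-free, and $f_j=P_{2^{-j}} \ast f_{j+N}$. For $g(x)=2^{-jn}f_{j+N}(2^{-j}x)$, the inequality \eqref{oneStep} reads
\[
 [f_{j+N}]_{j+N} \le E_{j+N}-E_j, \qquad \text{where } E_j=2^N \Norm{f_j}_{L^1}-[f_j]_j.
\]
The right-hand side telescopes along each residue class modulo $N$, and we have $0 \le E_j \le 2^N \Norm{f}_{L^1}$. Therefore $\sum_{j \in \Z} [f_j]_j \le N 2^N \Norm{f}_{L^1}$.
\end{proof}

\section{Proofs of the theorems}

Fix a nonnegative $\varphi \in C^\infty_c(\R^n \setminus \{0\})$ such that $\sum_{j \in \Z} \varphi(2^{-j}\xi)=1$ for $\xi \ne 0$, and define $u_j$ by $\widehat{u_j}(\xi)=\varphi(2^{-j}\xi)\widehat{u}(\xi)$. By definition \cite[Chapter 5]{Triebel},
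\[
 \Norm{u}_{\dot{B}^s_{p,q}}=\Bigl(\sum_{j \in \Z} 2^{jsq}\Norm{u_j}_{L^p}^q\Bigr)^{1/q},
 \qquad
 \Norm{u}_{\dot{F}^s_{p,q}}=\Bigl\Vert\Bigl(\sum_{j \in \Z} 2^{jsq}\abs{u_j}^q\Bigr)^{1/q}\Bigr\Vert_{L^p},
\]
with suprema when $q=\infty$. We write $M=\Norm{du}_{L^1}+\Norm{\delta u}_{L^1}$, and first transfer Proposition~\ref{propMain} to the blocks $u_j$.

\begin{lemma}
\label{lemBlocks}
Let $0<s<1$ and $p>1$ satisfy \eqref{condition}. For every admissible form $u$ there are numbers $a_j \ge 0$ such that
\[
 \Norm{u_j}_{L^p} \le 2^{-js} a_j, \qquad
 \Norm{u_j}_{L^\infty} \le 2^{j(n-1)} a_j, \qquad
 \sum_{j \in \Z} a_j \le CM,
\]
where $C$ does not depend on $u$.
\end{lemma}

\begin{proof}
Let $\omega$ be either $\delta u$ or the Hodge dual $\star du$. Then $\delta \omega=0$, and by admissibility $\omega$ vanishes unless its degree $k$ is at least $1$. In terms of the antisymmetric coefficients of $\omega$, the equation $\delta\omega=0$ says that $\sum_{m=1}^n \partial_m \omega_{m\, m_2 \dots m_k}=0$ for all $m_2,\dots,m_k$. Thus every coefficient $h$ of $du$ or $\delta u$ is a component of a divergence-free field in $C^\infty_c(\R^n;\R^n)$ of $L^1$ norm at most $M$. By Proposition~\ref{propMain}, the functions $h_j=P_{\lambda 2^{-j}} \ast h$ satisfy $\sum_j [h_j]_j \le CM$.

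Since $-\Delta u=d\delta u+\delta du$, each coefficient of $\widehat{u}$ is a finite sum of terms $\pm i\xi_m \abs{\xi}^{-2}\, \widehat{h}(\xi)$ with $h$ as above. Up to its sign, such a term contributes to $u_j$ the function
\[
 v_j(x)=2^{j(n-1)} \int_{\R^n} K(2^j(x-y))\, h_j(y)\,dy,
 \qquad
 \widehat{K}(\xi)=\frac{i\xi_m}{\abs{\xi}^{2}}\, e^{\lambda\abs{\xi}} \varphi(\xi).
\]
For $Q \in \mathcal{Q}_j$ with center $x_Q$, let $\kappa_Q(x)=(1+2^j\abs{x-x_Q})^{-n-1}$. As $K$ is a Schwartz function, $\abs{K(2^j(x-y))} \le C\kappa_Q(x)$ for $y \in Q$. Moreover $\sum_{Q \in \mathcal{Q}_j} \kappa_Q \le C$, so that H\"older's inequality gives
\[
 \abs{v_j(x)}^p \le C\, 2^{j(n-1)p} \sum_{Q \in \mathcal{Q}_j} \kappa_Q(x) \Norm{h_j}_{L^1(Q)}^p.
\]
Because $\kappa_Q \le 1$, $\int_{\R^n} \kappa_Q=C2^{-jn}$ and $n-1-\frac{n}{p}=-s$, we obtain
\[
 \Norm{v_j}_{L^\infty} \le C\,2^{j(n-1)}[h_j]_j
 \qquad\text{and}\qquad
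 \Norm{v_j}_{L^p} \le C\,2^{-js}[h_j]_j.
\]
We can thus take $a_j=C\sum_h [h_j]_j$, where $h$ runs over the coefficients of $du$ and $\delta u$.
\end{proof}

The Besov estimate is now immediate.

\begin{proof}[Proof of Theorem~\ref{thmBesov}]
For $q \ge 1$, we have $\Norm{u}_{\dot{B}^s_{p,q}} \le \Norm{u}_{\dot{B}^s_{p,1}} \le \sum_j a_j \le CM$.
\end{proof}

For the Lizorkin--Triebel estimate, we split the sum at a scale that depends on the point. This device is classical; see L. Hedberg \cite{Hedberg} and B. Jawerth \cite{Jawerth}.

\begin{proof}[Proof of Theorem~\ref{thmLT}]
By homogeneity we may assume that $M=1$. Choose $r \in (1,p)$ and let $\sigma=s+\frac{n}{r}-\frac{n}{p}$. Then $s<\sigma<1$ and the pair $(\sigma,r)$ also satisfies \eqref{condition}. Lemma~\ref{lemBlocks}, applied to this pair, shows that $H=\sup_j 2^{j\sigma}\abs{u_j}$ satisfies $\Norm{H}_{L^r} \le C$, and that $\abs{u_j} \le C2^{j(n-1)}$. Since $s+n-1=\frac{n}{p}$,
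\[
 2^{js}\abs{u_j(x)} \le C\, 2^{jn/p} \min\bigl\{1,\,2^{-jn/r}H(x)\bigr\}.
\]
When $0<H(x)<\infty$, the right-hand side grows geometrically in $j$ as long as $2^{jn/r} \le H(x)$, and decays geometrically afterwards because $r<p$. Hence, for any $q>0$ and almost every $x$,
\[
 \Bigl(\sum_{j \in \Z} 2^{jsq}\abs{u_j(x)}^q\Bigr)^{1/q} \le C H(x)^{r/p},
\]
with $C$ now depending on $q$. Taking $L^p$ norms completes the proof.
\end{proof}

We turn finally to the Lorentz estimate.

\begin{proof}[Proof of Theorem~\ref{thmLorentz}]
Lorentz spaces increase with $q$, so it suffices to treat $q=1$. The norm is then $\Norm{v}_{L^{\frac{n}{n-1},1}}=\int_0^\infty t^{-1/n}v^*(t)\,dt$, where $v^*$ is the decreasing rearrangement of $\abs{v}$. Fix any $s$ and $p$ as in Lemma~\ref{lemBlocks}. By that lemma and Chebyshev's inequality,
\[
 u_j^*(t) \le \min\bigl\{\Norm{u_j}_{L^\infty},\, t^{-1/p}\Norm{u_j}_{L^p}\bigr\}
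 \le 2^{j(n-1)} a_j \min\bigl\{1,(2^{jn}t)^{-1/p}\bigr\}.
\]
By Fourier inversion, $u=\sum_j u_j$ pointwise. The triangle inequality and the substitution $\tau=2^{jn}t$ give
\[
 \Norm{u}_{L^{\frac{n}{n-1},1}} \le \sum_{j \in \Z} a_j \int_0^\infty \tau^{-1/n}\min\{1,\tau^{-1/p}\}\,d\tau \le CM,
\]
the integral being finite since $\frac1n<1$ and $\frac1n+\frac1p=1+\frac{s}{n}>1$.
\end{proof}

\end{document}
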